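\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}[1]{\mathbf{#1}}

\title{The Positive $\forall^*\exists\exists$-Theory of a Free Semigroup is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive sentences about the words over a finite alphabet. They are built from word equations by conjunction, disjunction and quantification. Makanin showed that existential sentences are decidable, and Durnev showed in 1995 that one universal quantifier followed by three existential ones gives undecidability. We prove that Durnev's theorem is optimal. (i) Positive sentences with any number of universal quantifiers followed by two existential ones are decidable, because a false one has a counterexample of computable length. (ii) All positive prenex sentences with at most three quantifiers are decidable. (iii) It is decidable whether an arbitrary pattern language is included in a finite union of two-variable pattern languages.
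\end{abstract}

\section{Introduction}

Quantified word equations arise as soon as one asks whether a case distinction on strings is exhaustive. Take the following function on words over $\{a,b\}$.

\begin{lstlisting}[language=Python]
def classify(x):
    if "aa" in x or "bb" in x:
        return 1
    for u in ["ab", "ba"]:
        for v in ["ab", "ba"]:
            if u + x == x + v:
                return 2
    assert(False)
\end{lstlisting}

\noindent
Its last line is unreachable if and only if
\[
 \forall x\,\exists y\,\exists z\ \Big(x=y\,aa\,z\ \lor\ x=y\,bb\,z\ \lor \bigvee_{u,v\in\{ab,ba\}} ux=xv\Big).
\]
This sentence is true, but no single disjunct holds for all $x$. The first two leave only the alternating words, and the others cover these. The sentence becomes false if a third letter is added to the alphabet. So a decision procedure cannot simply treat $x$ as a fresh constant. It must determine whether several sets, each defined by an equation, together cover all words.

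The first-order theory of concatenation is undecidable~\cite{quine}, whereas its existential fragment is decidable~\cite{makanin}, even with regular constraints~\cite{schulz}. Between the two lies the \emph{positive} theory, which allows all quantifiers but no negation. For free groups it is decidable~\cite{merzlyakov,makanin84}, and so it is for the free semigroup on infinitely many letters~\cite{vr}. In both cases universal variables can be replaced by fresh generators. Over a finite alphabet, positive $\exists^*\forall^*$-sentences are still decidable~\cite{day}.

\subparagraph{The gap in the literature.}
Over a finite alphabet with at least two letters, existential quantifiers that follow a universal one lead to undecidability. Durnev proved this in 1973 for the positive prefix $\exists\forall\exists^3$~\cite{durnev73}. Marchenkov obtained $\forall\exists^4$~\cite{marchenkov}, and in 1995 Durnev reached $\forall\exists^3$~\cite{durnev95}. To our knowledge, the case of two existential quantifiers has been open since, even with a single universal one.

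A similar gap exists for pattern languages~\cite{angluin}. The inclusion of one in another is a positive $\forall^*\exists^*$-sentence. It is undecidable~\cite{jssy}, also over a fixed alphabet~\cite{fr} and with a fixed, large number of variables~\cite{bf}. We know of no earlier algorithm for the case in which the including pattern has two variables.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|}
\hline
Prefix & Positive theory\\ \hline
$\exists^*\forall^*$ & decidable~\cite{makanin,day}\\
$\forall^*\exists\exists\forall^*$ & decidable (Thm.~\ref{thm:main}, Cor.~\ref{cor:class})\\
$\exists^*\forall^*\exists\forall^*$ & decidable (Thm.~\ref{thm:one}, Cor.~\ref{cor:class})\\
$\forall\exists\exists\exists$ & undecidable~\cite{durnev95}\\ \hline
\end{tabular}
\caption{Earlier and new results, for finite alphabets with at least two letters}
\label{tab}
\end{table}

\subparagraph{Contribution.}
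We prove that the positive $\forall^*\exists\exists$-theory is decidable (Theorem~\ref{thm:main}). This completes the classification of the prefixes $\forall^k\exists^l$; see Table~\ref{tab}. In Section~\ref{sec:tame} we define \emph{tame} words, which are built by boundedly many products, powers and factors, and show that a tame counterexample can be made short. Section~\ref{sec:frames} studies solutions in which the middle of each universal variable is a fresh letter. Section~\ref{sec:two} contains the main step: with two existential variables, every counterexample can be made tame. Section~\ref{sec:one} treats the easier prefix $\exists^*\forall^*\exists$ and concludes that undecidability needs exactly four quantifiers.

Three of our tools are borrowed. Changing the exponents in a solution by solving a linear system goes back to Makanin~\cite{makanin}; see also~\cite{kp}. Modifying a factor that never crosses the boundary of a variable is an idea from~\cite{pr,kmp}. Testing universal variables on generic words is Merzlyakov's method~\cite{merzlyakov}. What we add is the description of minimal frames (Proposition~\ref{prop:min}) and the choice of a place where a generic word can safely be inserted into a counterexample.

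\section{Word Equations and Tame Words}\label{sec:tame}

Let $\Sigma$ be a finite alphabet containing distinct letters $a,b$. (Over one letter, everything reduces to Presburger arithmetic.) A \emph{word equation} is an expression $U=V$, where $U,V$ are words over letters and variables. A \emph{positive sentence} is a prenex sentence whose matrix combines word equations with $\land$ and $\lor$. The conjunction of $U=V$ and $U'=V'$ is equivalent to $UaU'UbU'=VaV'VbV'$. We therefore assume that the matrix is a disjunction $E_1\lor\dots\lor E_r$ of equations.

Variables range over $\Sigma^*$. Quantifiers over $\Sigma^+$ can be simulated without changing the prefix: add the disjunct $x=\eps$ for a universal variable $x$, and take the disjunction of the substitutions $y\mapsto cy$, $c\in\Sigma$, for an existential variable $y$. So our decidability results also hold for the free semigroup. We use two known theorems.

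\begin{theorem}[\cite{makanin,schulz}]\label{thm:makanin}
It is decidable whether a positive Boolean combination of word equations has a solution in which every variable belongs to a given regular language.
\end{theorem}

\begin{theorem}[\cite{durnev95}]\label{thm:durnev}
The positive $\forall\exists^3$-theory of the free semigroup $\Sigma^+$ is undecidable.
\end{theorem}

A number $d\ge1$ is a \emph{period} of $w$ if $w[j]=w[j+d]$ whenever both letters exist; positions start at $0$. We need three standard facts~\cite{lothaire}. Commuting words are powers of a common word. Every primitive word has an unbordered conjugate. A word of length at least $d+d'$ with periods $d,d'$ has period $\gcd(d,d')$ (the Fine--Wilf theorem).

For $\alpha\in(\Sigma\cup\{t\})^*$, let $\alpha(w)$ be the result of substituting $w$ for $t$. A \emph{constant block} is a maximal factor without variables.

\begin{lemma}\label{lem:onevar}
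For $\alpha,\beta\in(\Sigma\cup\{t\})^*$ there is a word $c$, empty or a factor of one of their constant blocks, such that the following hold for all $w\in\Sigma^*$.
\begin{enumerate}
\item If $\alpha\ne\beta$ and $\alpha(w)=\beta(w)$, then $w$ is a prefix of a power of $c$.
\item If $\alpha(w)$ is a prefix of $\beta(w)$, then either $w$ is a prefix of a power of $c$, or $w\in c\Sigma^*$ and $\alpha(ct)$ is a prefix of $\beta(ct)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cancel the longest common prefix of $\alpha$ and $\beta$. If one of them is now empty, or both start with letters, take $c=\eps$. Otherwise one starts with $t$ and the other with a constant block $c\neq\eps$. If $c$ is followed by $t$, then $w$ is a prefix of $cw$, and hence of a power of $c$. If not, then $w$ is a prefix of $c$, except possibly in item~2 when $\alpha=c$. In that case $c$ is a prefix of $w$, and $\alpha(ct)=c$ is a prefix of $\beta(ct)$.
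\end{proof}

\subsection{Derivations}

A \emph{derivation} is a sequence of words, each of which
\begin{itemize}
\item is a letter, or
\item is a product of two earlier words, or
\item is a factor of an earlier word, or
\item commutes with an earlier non-empty word.
\end{itemize}
Let $\kappa(w)$ be the least length of a derivation containing $w$. Taking a factor or a power increases $\kappa$ by at most $1$, and $\kappa(ww')\le\kappa(w)+\kappa(w')+1$. In particular, $\kappa(w)$ is bounded in terms of any period of $w$.

\begin{lemma}\label{lem:factors}
A word $w$ has at most $\kappa(w)\ell$ distinct factors of length $\ell\ge1$.
\end{lemma}
\begin{proof}
Each step of a derivation creates at most $\ell$ new factors of length $\ell$. This is clear for the first three kinds of step. The fourth yields a power of a factor $u$ of an earlier word. A new factor then crosses a boundary between copies of $u$, and it is determined by the number of its letters before that boundary.
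\end{proof}

\subsection{Shortening a counterexample}

Consider a sentence $\Phi=\forall x_1\dots\forall x_k\,\exists y_1\dots\exists y_l\,\bigvee_jE_j$. A tuple $X\in(\Sigma^*)^k$ is \emph{solvable} if some $E_j$ has a solution with $x_i=X_i$ for all $i$. Otherwise it is a \emph{counterexample}. The next statement holds for every $l$.

\begin{proposition}\label{prop:short}
From $\Phi$ and $K$ one can compute a number $B$ with the following property. If $\Phi$ has a counterexample whose components occur in a derivation of length $K$, then it has one whose components have length at most $B$.
\end{proposition}

\subparagraph{Runs.}
Fix a non-empty unbordered word $v$. Its occurrences in any word are pairwise disjoint. A \emph{run} is a maximal sequence of adjacent occurrences, and their number is its \emph{exponent}. A \emph{rescaling} is a map $\phi\colon\N\to\N$ with $\phi^{-1}(0)=\{0\}$. Let $\phi(w)$ be obtained from $w$ by replacing each run $v^e$ with $v^{\phi(e)}$. Since occurrences cannot overlap, these are exactly the runs of $\phi(w)$. Hence $\psi(\phi(w))=(\psi\circ\phi)(w)$.

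For any words $w,w'$ there are $e,e'\in\N$ and $\theta\in\{0,1\}$ such that, for every rescaling $\phi$,
\begin{equation}\label{eq:sum}
 \phi(e+e'+\theta)=\phi(e)+\phi(e')+\theta\quad\Longrightarrow\quad\phi(ww')=\phi(w)\phi(w').
\end{equation}
Indeed, if an occurrence $v=v_1v_2$ straddles the boundary between $w$ and $w'$, take $\theta=1$. If none does, take $\theta=0$ and $v_1=v_2=\eps$. Then let $e,e'$ be maximal with $w\in\Sigma^*v^ev_1$ and $w'\in v_2v^{e'}\Sigma^*$. All other runs are unaffected by the concatenation. We call the premise of~\eqref{eq:sum} a \emph{sum condition}.

\begin{lemma}\label{lem:exps}
The runs in a derivation of length $K$ have at most $5K$ distinct exponents.
\end{lemma}
\begin{proof}
A letter or a product creates at most one new exponent. A factor creates at most two, those of its first and last run. Consider $u^j$, where $u$ is a factor of an earlier word. Every run of $u^j$ other than the first and the last is a run of the bi-infinite word $\cdots uuu\cdots$. It is therefore a run of $u$, or a translate of the unique run that crosses a fixed boundary between copies of $u$. This gives at most $2+2+1$ new exponents.
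\end{proof}

\begin{lemma}\label{lem:presb}
From $R,M$ one can compute $H$ with the following property. Every set $A$ of at most $R$ positive integers has a bijection $\phi$ onto a subset of $\{1,\dots,H\}$ such that:
\begin{enumerate}
\item $\phi$ fixes every initial segment $\{1,\dots,n\}$ contained in $A$ pointwise; and
\item given any $M$ sum conditions, each of $\phi$ and $\phi^{-1}$ extends to a rescaling that satisfies them.
\end{enumerate}
\end{lemma}
\begin{proof}
List $A$ as a tuple $(e_i)$. Consider the formulas $\exists f_1,\dots,f_{3M}\ge1\ \chi$, where $\chi$ is a conjunction of atoms $s+s'+\theta=s''$ with $\theta\in\{0,1\}$ and $s,s',s''$ among $0$, the $e_i$ and the $f_j$. There are finitely many such formulas. Presburger arithmetic is decidable, so we can compute a tuple of positive integers for each satisfiable combination of their truth values. Let $H$ bound these tuples, and let $\phi$ send $(e_i)$ to the one with the same truth values.

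The atoms without any $f_j$ give injectivity and item~1. For item~2, represent by the $f_j$ those positive numbers in the sum conditions that lie outside the domain of the map. Send them to witnesses for the image tuple, and extend the map arbitrarily to a rescaling.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By induction on $i$ we compute $B_i$ such that some counterexample $X$ occurs in a derivation $w_1,\dots,w_K$ with $|w_1|,\dots,|w_i|\le B_i$. Start with $B_0=1$. If $w_{i+1}$ is a letter, a product or a factor, then $|w_{i+1}|\le2B_i$. Otherwise $w_{i+1}$ is a power of a primitive word of length at most $B_i$. Let $v$ be an unbordered conjugate of that word.

Let $A$ consist of $1,\dots,B_i$ and the exponents in the derivation. By Lemma~\ref{lem:exps}, we can apply Lemma~\ref{lem:presb} with $R=B_i+5K$ and $M=2K+|\Phi|$. Each step of the derivation is witnessed by at most two concatenations. By~\eqref{eq:sum}, some extension of $\phi$ preserves them all, so $\phi(w_1),\dots,\phi(w_K)$ is a derivation. Its first $i$ words are unchanged, and $|\phi(w_{i+1})|\le(H+2)B_i$. We take this number as $B_{i+1}$.

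Suppose that $\phi(X)$ were solvable. Evaluating the two sides of the equation takes at most $|\Phi|$ concatenations. Extend $\phi^{-1}$ to a rescaling $\psi$ that preserves them. As $\psi$ fixes letters and $\psi(\phi(X))=X$, the tuple $X$ would be solvable. Hence $\phi(X)$ is a counterexample.
\end{proof}

\section{Frames}\label{sec:frames}

In this section $E_1,\dots,E_r$ are equations with constants from a finite alphabet $\Gamma$, in variables $x_i$ ($i\in I$), $y$ and $z$. Let $m_i$ ($i\in I$) be fresh letters, called \emph{markers}.

A \emph{frame} is a family $\fr f=(p_i,s_i)_{i\in I}$ of words over $\Gamma$. The $p_i$ are its \emph{left ends} and the $s_i$ its \emph{right ends}. A tuple $X$ \emph{fits} $\fr f$ if $X_i\in p_i\Gamma^*s_i$ for all $i$. We write $\fr f\le\fr f'$ if each $p_i$ is a prefix of $p'_i$ and each $s_i$ is a suffix of $s'_i$. The frame $\fr f$ is \emph{solvable} if some $E_j$ has a solution, over $\Gamma$ and the markers, with $x_i=p_im_is_i$ for all $i$.

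By substituting words for the markers, we see that every frame above a solvable frame is solvable, and so is every tuple that fits it. A \emph{minimal frame} is a $\le$-minimal solvable frame. In the other direction, we get frames from tuples as follows.

\begin{lemma}\label{lem:mark}
Let $h$ be a solution over $\Gamma$ of some $E_j\colon U=V$, and let $\omega_i$ ($i\in I$) be non-empty words of equal length. Suppose that for every $i$:
\begin{itemize}
\item $\omega_i$ occurs exactly once in $h(x_i)$, and in no $h(x_{i'})$ with $i'\ne i$; and
\item on each side of $h(U)=h(V)$, every occurrence of $\omega_i$ lies inside the value of one occurrence of a variable.
\end{itemize}
Write $h(x_i)=p_ic_is_i$, where $c_i$ is the first letter of the occurrence of $\omega_i$. Then the frame $(p_i,s_i)_i$ is solvable.
\end{lemma}
\begin{proof}
In the value of every variable, replace the first letter of each occurrence of $\omega_i$ with $m_i$. On both sides, this has the same effect as making the replacement in the word $h(U)=h(V)$.
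\end{proof}

\subparagraph{Types.}
Let a solution $h$ of $E_j\colon U=V$ witness that a frame is solvable. Put a further marker $\#$ at both ends of $U$ and of $V$. A symbol is \emph{marked} if it is $\#$ or a variable whose value contains a marker. For a marked symbol $v$ write $h(v)=p_v\,o_v\,s_v$, where $p_v,s_v\in\Gamma^*$ and the \emph{core} $o_v$ begins and ends with a marker. Thus $p_\#=s_\#=\eps$. Group the marked variables into \emph{left classes} by the first marker of their cores, and into \emph{right classes} by the last. Each class contains exactly one $x_i$.

A \emph{junction} is a factor $v\alpha v'$ of $\#U\#$ or $\#V\#$ in which $v,v'$ are the only marked symbols. Its \emph{gap} is the word $s_vh(\alpha)p_{v'}$ together with the marker on either side of it. The \emph{type} $\tau$ of $h$ records $j$, the marked variables, their classes, and which junctions have equal gaps. The system $S_\tau$ has an equation
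\[
 s_v\,\alpha\,p_{v'}=s_u\,\beta\,p_{u'}
\]
for any two junctions $v\alpha v'$, $u\beta u'$ with equal gaps. Its unknowns are the $p_v,s_v$ for marked variables $v$, and the unmarked variables. They range over $\Gamma^*$. Clearly $h$ provides a solution.

\begin{lemma}\label{lem:type}
Let $\tau$ be the type of a solution $h$ as above.
\begin{enumerate}
\item For every solution of $S_\tau$, the frame $(p_{x_i},s_{x_i})_i$ is solvable.
\item A solution of $S_\tau$ remains one if we remove a common suffix from the $p_v$ of one left class, or a common prefix from the $s_v$ of one right class.
\item If the frame with all ends empty is not solvable, then $S_\tau$ implies equations
\begin{equation}\label{eq:ends}
 \alpha\,p_v=\beta\,p_{v'}\qquad\text{and}\qquad s_u\,\gamma=s_{u'}\,\delta .
\end{equation}
Here $v\ne v'$ lie in one left class, $u\ne u'$ lie in one right class, and $\alpha,\beta,\gamma,\delta$ are factors of $U$ or $V$ without marked symbols. These equations depend only on $j$ and on the set of marked variables.
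\end{enumerate}
\end{lemma}
\begin{proof}
1. A solution of $S_\tau$ assigns a new gap, between the same markers, to every junction. Junctions with equal old gaps receive equal new ones. So we have a well-defined rewriting of words: between any two consecutive markers, replace an old gap with its new version, and leave everything else alone. Give each marked variable its rewritten core, surrounded by the new $p_v$ and $s_v$. Give each unmarked variable its new value. Both $\#U\#$ and $\#V\#$ then evaluate to the rewriting of $h(\#U\#)=h(\#V\#)$.

2. Equal gaps end with the same marker. So the two sides of an equation of $S_\tau$ end with unknowns from the same left class, or both with $p_\#$. Right classes are symmetric.

3. Compare the sequences of marked symbols of $\#U\#$ and $\#V\#$. Up to and including their first disagreement, corresponding junctions are preceded by equally many markers, and so have equal gaps. If the sequences coincide, then $h(\alpha)=h(\beta)$ for all corresponding junctions. The equation then holds for all values of the marked variables, and the empty frame is solvable. Otherwise the first disagreement gives junctions $v_0\alpha v$ and $v_0\beta v'$ with $v\ne v'$ and equal gaps. As $\#$ occurs in the value of no variable, $v$ and $v'$ are variables in one left class. Cancelling $s_{v_0}$ gives the first equation. The second is symmetric.
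\end{proof}

\section{Sentences with Two Existential Quantifiers}\label{sec:two}

We now come to the main result.

\begin{theorem}\label{thm:main}
From a finite alphabet $\Sigma$ and a positive sentence $\Phi=\forall x_1\dots\forall x_k\,\exists y\,\exists z\,\bigvee_jE_j$ one can compute a number $B$ such that $\Phi$, if false, has a counterexample whose components have length at most $B$. In particular, the positive $\forall^*\exists\exists$-theory is decidable.
\end{theorem}

The plan is to keep a simple prefix and a simple suffix of each complicated component of a counterexample, and to replace the rest with a random word of bounded length. This is done in the following proposition.

\begin{proposition}\label{prop:tame}
There is a function $F$, computable uniformly in $\Sigma$ and $\Phi$, with $F(K)\ge K$ and the following property. If $X$ is a counterexample and no $\kappa(X_i)$ lies in $(K,F(K)]$, then there is a counterexample $X'$ with $\kappa(X'_i)\le F(K)$ for all $i$.
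\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0=1$ and $K_{j+1}=F(K_j)$. If $X$ is a counterexample, then one of the $k+1$ intervals $(K_j,K_{j+1}]$ with $j\le k$ contains no $\kappa(X_i)$. By Proposition~\ref{prop:tame}, the components of some counterexample occur in a derivation of length $kK_{k+1}$. Proposition~\ref{prop:short} now gives $B$. The finitely many tuples of words of length at most $B$ can be tested by Theorem~\ref{thm:makanin}.
\end{proof}

\subparagraph{Conventions.}
The rest of the section proves Proposition~\ref{prop:tame}. A quantity is \emph{bounded} if it is at most a number computable from $\Sigma$, $\Phi$ and $K$. A word is \emph{tame} if its $\kappa$ is bounded. The proof uses finitely many such bounds, none of which depends on $F$ or $X$. We define $F(K)$ to be larger than all of them.

Let $I=\{i:\kappa(X_i)>K\}$, which we may assume non-empty. For $i\in I$ we have $\kappa(X_i)>F(K)$, so $X_i$ is not tame. For $i\notin I$, substitute $X_i$ for $x_i$ in the equations. From now on tuples are indexed by $I$, and we use Section~\ref{sec:frames} with $\Gamma=\Sigma$. The equations have boundedly many occurrences of variables, and hence boundedly many types. Their constant blocks are tame, but may be long.

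\subsection{Minimal frames}

A \emph{term} is a word over $\Sigma\cup\{t\}$ with boundedly many occurrences of $t$ and tame constant blocks. A \emph{template} $\fr P$ is a frame whose ends are terms, where $t$ occurs at least once, but in at most one left end and at most one right end. Its \emph{instances} are the frames $\fr P(w)$ with $w\in\Sigma^*$. The next proposition is the only place where the number of existential variables matters.

\begin{proposition}\label{prop:min}
There is a set $\Pi$ of boundedly many templates, all of whose instances are solvable, such that every minimal frame has tame ends or is an instance of a template in $\Pi$.
\end{proposition}
\begin{proof}
We may assume that the empty frame is not solvable. Take a minimal frame, a witness of type $\tau$, and the corresponding solution of $S_\tau$. We shall shorten this solution in ways that can only move its frame downwards. By Lemma~\ref{lem:type}(1) and minimality, the frame stays the same. We claim that we reach one of two situations.
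\begin{enumerate}
\item[(A)] All unknowns have tame values.
\item[(B)] For some word $w$, every unknown is the value at $w$ of a term. The family of these terms comes from a bounded list that depends only on the equations. Among the terms for the frame, at most one left end and one right end contain $t$.
\end{enumerate}
The claim implies the proposition. In situation~(B), substitute the terms into $S_\tau$. If some equation does not become an identity, then $w$ is tame by Lemma~\ref{lem:onevar}(1), and so is the frame. The frame is also tame if its terms do not contain $t$. Otherwise they form a template, which we put into $\Pi$. Its instances are solvable by Lemma~\ref{lem:type}(1).

It remains to prove the claim. By~\eqref{eq:ends}, at least one of $y,z$ is marked.

\emph{Case 1: exactly one is marked, say $z$.} There is one left class $\{x_i,z\}$, and all others are singletons. By Lemma~\ref{lem:type}(2) we can make $p_v$ empty for the singletons. The first equation of~\eqref{eq:ends} reads $\alpha(y)p_{x_i}=\beta(y)p_z$ for terms $\alpha,\beta$. So one of $p_{x_i},p_z$ is a suffix of the other, and we remove it from both. Say that $p_z$ is now empty; the other case is the same with the roles exchanged. Then $\alpha(y)p_{x_i}=\beta(y)$. Treat the $s_v$ in the same way.

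If $y$ is tame, we are in situation~(A). Otherwise Lemma~\ref{lem:onevar}(2) gives $y=cw'$ and $\beta(ct)=\alpha(ct)P(t)$, where the tame word $c$ and the term $P$ depend only on $\alpha,\beta$. Hence $p_{x_i}=P(w')$. Apply the mirror image of that lemma to the terms $\gamma(ct),\delta(ct)$ from the second equation of~\eqref{eq:ends}. As $w'$ is not tame, we get $w'=wc'$, and the remaining $s_v$ is the value of a term at $w$. This is situation~(B).

\emph{Case 2: both are marked.} Now $\alpha,\beta,\gamma,\delta$ are constants. By~\eqref{eq:ends}, one of $p_v,p_{v'}$ is a fixed tame word followed by the other, so we can eliminate it. After that, one left class has two unknowns and every other left class has one. A lone unknown cancels from all equations, and we make it empty. If the two unknowns of the remaining class never end opposite sides of an equation, they cancel too, and we make both empty. If they do, one is a suffix of the other, and we remove it from both. So all remaining left unknowns are empty, except possibly one, which we call $\pi$. Symmetrically, we are left with a single right unknown $\sigma$.

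Each side of an equation is now a tame constant, possibly preceded by $\sigma$ and possibly followed by $\pi$. Cancel unknowns that occur on both sides. Then each equation has a constant side or is of the form $\sigma c=c'\pi$. Suppose that none is of the latter form. Every unknown that still occurs is then tame, and the others can be made empty. This is situation~(A). Suppose instead that $\sigma c=c'\pi$ occurs. If $|\sigma|\le|c'|$, both unknowns are tame. If not, then $\sigma=c'w$ and $\pi=wc$ for some $w$. Each class contains only one $x_i$, so this is situation~(B).

In both cases the terms are determined by $\tau$ and boundedly many further choices.
\end{proof}

\subsection{Choosing where to cut}

Let $J\ge1$ be a bound on $|\Pi|$. The \emph{pieces} of a term are its constant blocks and its occurrences of $t$. Let $C$ bound the number of pieces in an end of a template in $\Pi$. A template is \emph{linear} if it contains $t$ just once. The end that contains $t$ is then a left end $c_0tc$ or a right end $ctc_0$, and we call $c$ the \emph{tail}.

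\subparagraph{Constants.}
For an integer $B\ge1$, put $V=|\Sigma|^B$ and $L=(2V)!$. Choose $g\ge V$ such that
\begin{equation}\label{eq:g}
 2J\sum_{T>g}2^{\,2-T/(3CL)}<\tfrac12,
\end{equation}
and put $D=(2J+1)g$. In~\eqref{eq:n} we shall choose a number $n$ that is computable from $\Sigma,\Phi,K$ and $B$ alone. Put $B^+=B+4D+3nL$.

Consider the sequence $B_0=1$, $B_{j+1}=B_j^+$. There are at most $J$ tails, so for some $B\in\{B_0,\dots,B_J\}$ no tail has length in $(B,B^+]$. Fix this $B$. All the above constants are then bounded. A template in $\Pi$ is \emph{local} if it is linear with a tail of length at most $B$, and \emph{critical} otherwise. So a critical template contains $t$ at least twice, or has a tail longer than $4D+3nL$.

\subparagraph{Passing the tame part.}
Call a word \emph{plain} if it is a factor of one of the following:
\begin{itemize}
\item an end of a minimal frame that is not an instance of a template in $\Pi$;
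\item a constant block of a template in $\Pi$;
\item an end of $\fr P(w)$, where $\fr P\in\Pi$, and $w$ has a period at most $D$ after deleting at most $D$ letters on each side.
\end{itemize}
By Proposition~\ref{prop:min}, there is a bounded $K'\ge2$ such that $\kappa\le K'$ for all plain words. Let $p_i^*$ be the shortest prefix of $X_i$ with $\kappa>K'$, and $s_i^*$ the shortest such suffix. Both have $\kappa\le K'+2$. As $X_i$ is not tame, they exist and do not overlap. Write $X_i=p_i^*M_is_i^*$. We record:
\begin{equation}\label{eq:plain}
 \text{no plain word has $p_i^*$ as a prefix or $s_i^*$ as a suffix.}
\end{equation}

\subparagraph{Finding two loops.}
Fix $i$ and write $M_i=a_1\cdots a_N$. For $B\le j\le N$ let $q_j=a_{j-B+1}\cdots a_j$. Let $G_i$ be the graph whose vertices are the words $q_j$, with an edge labelled $a_{j+1}$ from $q_j$ to $q_{j+1}$ (a Rauzy graph). It has at most $V$ vertices, and distinct edges leaving a vertex have distinct labels. If $W$ labels a path from $q_j$ to $q_{j'}$, then every factor of length at most $B$ of $a_1\cdots a_j\,W\,a_{j'+1}\cdots a_N$ is a factor of $M_i$.

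Call a position $j$ \emph{left-good} if $q_{j-3D},\dots,q_{j+D}$ exist and lie in one strongly connected component, and $a_{j-3D+1}\cdots a_j$ has no period at most $D$. Call $j$ \emph{right-good} if the same holds for $q_{j-D},\dots,q_{j+3D}$ and $a_{j+1}\cdots a_{j+3D}$.

\begin{lemma}\label{lem:good}
There are a left-good position $j_i$ and a right-good position $j'_i\ge j_i+2D$ such that $a_1\cdots a_{j_i}$ and $a_{j'_i+1}\cdots a_N$ are tame. For $0\le d\le D$, each of the vertices $q_{j_i+d}$ and $q_{j'_i-d}$ has two closed walks of length $L$ with distinct labels.
\end{lemma}
\begin{proof}
The path $q_B,\dots,q_N$ changes component fewer than $V$ times. So, with boundedly many exceptions, a position that is not left-good ends a window of length $3D$ with a period at most $D$. Consecutive windows of this kind overlap in at least $2D$ letters. By the Fine--Wilf theorem, a period at most $D$ of one is also a period of the next. Hence the prefix up to the first left-good position is a product of boundedly many letters and words with a period at most $D$, and so it is tame. If there were no left-good position, the same would hold for all of $M_i$. The last right-good position is handled symmetrically. If either position were missing, or if $j'_i<j_i+2D$, then $X_i$ would be tame.

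The component of $q_{j_i}$ is not a simple cycle, since the label of every path in it would then have a period at most $V\le D$. So one of its vertices has two outgoing edges inside the component. By going through these edges, every vertex of the component has two closed walks of length less than $2V$, neither of whose labels is a prefix of the other. Suitable powers of these walks have length $L$. The same argument applies to $q_{j'_i}$.
\end{proof}

For $0\le d\le D$, let $\fr f^d$ be the frame with ends $p_i^*a_1\cdots a_{j_i+d}$ and $a_{j'_i-d+1}\cdots a_Ns_i^*$. Its ends are tame, and $X$ fits it.

\subparagraph{Keeping clear of nearby instances.}
Two frames are \emph{compatible} if, of any two corresponding left (right) ends, one is a prefix (suffix) of the other. The \emph{overhang} of $\fr g$ over $\fr f$ at an end is the length of that end in $\fr g$ minus its length in $\fr f$. The \emph{overhang} of $\fr g$ over $\fr f$ is the largest of these numbers.

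\begin{lemma}\label{lem:calm}
There is $d\le D$ such that no instance of a critical template is compatible with $\fr f^d$ and has an overhang in $[1,g]$ over it.
\end{lemma}
\begin{proof}
Consider the instances of critical templates that are compatible with $\fr f^0$. We show that their overhangs over $\fr f^0$ take at most $2J$ values in $[1,D]$. One of the intervals $(d,d+g]$ with $d\in\{0,g,\dots,2Jg\}$ then contains none of these values, and this $d$ is as required.

By~\eqref{eq:plain}, an end with positive overhang contains $t$. A template has at most two such ends. So it suffices to exclude two instances $\fr P(w),\fr P(w')$ with overhangs $1\le T<T'\le D$ attained at the same end. By symmetry let this be a left end, with term $P$, and let $p$ be the corresponding end of $\fr f^0$. Put $e=|w'|-|w|$, so that $1\le e\le D$. In both instances, all letters except possibly the innermost $D$ of each end agree with $\fr f^0$. The first occurrence of $t$ in $P$ therefore gives
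\[
 w[j]=w'[j]\qquad\text{for } j<|w|-D.
\]
There are three cases.

\emph{The term $P$ contains a second $t$.} In $P(w')$ this occurrence starts $e$ letters later than in $P(w)$. Hence $w[j+e]=w'[j]=w[j]$ whenever $j+e<|w|-D$. So $P(w)$ is plain. But $p$ is a prefix of $P(w)$, contrary to~\eqref{eq:plain}.

\emph{A right end contains $t$.} Its outermost occurrence gives $w[j]=w'[j+e]$ for $D\le j<|w|$. Hence $w[j]=w[j+e]$ whenever $j\ge D$ and $j+e<|w|-D$. Again $P(w)$ is plain, contrary to~\eqref{eq:plain}.

\emph{The template is linear.} Its tail $c$ is longer than $4D$. The word $p$ ends with the prefixes of $c$ of lengths $|c|-T$ and $|c|-T'$. So the last $|c|-T\ge3D$ letters of $p$ have period $T'-T\le D$. This is impossible at a left-good position.
\end{proof}

\subsection{Assembling the new counterexample}

Fix $d$ as in Lemma~\ref{lem:calm} and write $\fr f=\fr f^d=(p_i,s_i)_i$. We define a random tuple $X'$ by
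\[
 X'_i=p_i\,W_i\,s_i,\qquad W_i=\Lambda_i\,u_i\,\Lambda'_i .
\]
Here $u_i$ labels a shortest path from $q_{j_i+d}$ to $q_{j'_i-d}$ in $G_i$. The words $\Lambda_i$ and $\Lambda'_i$ each consist of $n$ \emph{loops}. A loop is one of the two words of length $L$ that Lemma~\ref{lem:good} provides at $q_{j_i+d}$ (for $\Lambda_i$) or at $q_{j'_i-d}$ (for $\Lambda_i'$). All loops are chosen uniformly and independently. Note that $|W_i|\le3nL$.

We now choose $n$. Suppose that $h$ solves some $E_j\colon U=V$ with $h(x_i)=X'_i$. Call a word \emph{excluded} if it
\begin{itemize}
\item is a factor of a constant block of $E_j$ or of an end of $\fr f$, or
\item has an occurrence in some $X'_i$ that crosses one of the two boundaries of $W_i$, or
\item has an occurrence in $h(U)$ or $h(V)$ that crosses a boundary of the value of an occurrence of a variable.
\end{itemize}
By Lemma~\ref{lem:factors}, at most $C'\ell$ words of length $\ell$ are excluded. Here $C'$ is computable from $\Sigma,\Phi,K,B$, and does not depend on $n$ or $h$. Choose the least $n$ such that, with $\rho=\lceil\sqrt n\,\rceil$,
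\begin{equation}\label{eq:n}
 n-\rho+1>C'\rho L\qquad\text{and}\qquad 3k^2n^2L\cdot2^{1-\rho}<\tfrac12 .
\end{equation}
A \emph{segment} is a factor of some $\Lambda_i$ made of $\rho$ consecutive loops.

\begin{lemma}\label{lem:random}
The loops can be chosen so that both of the following hold.
\begin{enumerate}
\item Every segment has exactly one occurrence in the words $W_i$ ($i\in I$) taken together.
\item $X'$ fits no instance of a critical template whose overhang over $\fr f$ lies in $(g,3nL]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that each item fails with probability less than $1/2$.

1. Fix a segment and another position at which it might occur. Suppose that this position is in another $W_i$, or is shifted by at least $L$. Then each loop of the segment must equal a factor disjoint from it, always on the same side. Reveal first the loops outside the segment, and then those of the segment, starting from that side. Each of the latter matches with conditional probability at most $1/2$. If the shift is less than $L$, the segment has a period less than $L$, and is determined by its first loop and the shift. In either case the probability is at most $2^{1-\rho}$. There are at most $kn$ segments and $3knL$ positions, so~\eqref{eq:n} applies.

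2. Fix a critical template, a value $T\in(g,3nL]$, and an end at which the overhang $T$ is attained. This end contains $t$, by~\eqref{eq:plain}. So these data determine the length of the word $w$ substituted for $t$, and hence the positions of all pieces in $X'$. At least $\min(T,nL)\ge T/3$ consecutive overhanging letters belong to loops. One piece therefore contains at least $T/(3CL)-2$ whole loops.

If that piece is a constant block, these loops are prescribed. This is always the case for a linear template, whose tail is longer than $T$. Otherwise the piece is a copy of $w$, and there is a second copy, disjoint from the first. The loops in question are then prescribed once all other loops are known. So the probability is at most $2^{\,2-T/(3CL)}$. Now sum over the at most $2J$ choices of template and end, and over $T$, and use~\eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
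Choose $X'$ as in Lemma~\ref{lem:random}. Its components are tame, so it remains to show that it is a counterexample. Suppose that it is solvable, with solution $h$.

Each $\Lambda_i$ has $n-\rho+1$ distinct segments. By~\eqref{eq:n}, one of them, $\omega_i$, is not excluded. These words satisfy the hypotheses of Lemma~\ref{lem:mark}. We obtain a solvable frame by deleting one letter of each $W_i$ from $X'_i$. Let $\fr g$ be a minimal frame below it. Then $X'$ fits $\fr g$, the frames $\fr g$ and $\fr f$ are compatible, and the overhang $T$ of $\fr g$ over $\fr f$ is at most $3nL$.

If $T\le0$, then $X$ fits $\fr g$, which is impossible for a counterexample. So $T\ge1$. By~\eqref{eq:plain}, $\fr g$ is an instance of a template $\fr P\in\Pi$. By Lemmas~\ref{lem:calm} and~\ref{lem:random}(2), $\fr P$ is not critical. Hence it is local.

By symmetry, suppose that $t$ occurs in the left end $c_0tc$ with index $i$. The word $c_0$ and all other ends of $\fr P$ are plain. By~\eqref{eq:plain}, they lie within the corresponding words $p^*_{i'}$ or $s^*_{i'}$, on which $X$ and $X'$ agree. The tail $c$ has length at most $B$, and its occurrence ends inside $W_i$. Since $W_i$ labels a path from $q_{j_i+d}$ to $q_{j'_i-d}$ in $G_i$, the word $c$ is a factor of $M_i$. Thus $X_i\in c_0\Sigma^*c\,\Sigma^*s_i^*$, and $X$ fits some instance of $\fr P$. All instances of $\fr P$ are solvable, so $X$ is solvable. This is a contradiction.
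\end{proof}

A \emph{pattern} $\alpha$ is a word over letters and variables. Its language $L(\alpha)$ is the set of its values when the variables range over $\Sigma^*$ (the erasing case) or $\Sigma^+$ (the non-erasing case). Applying Theorem~\ref{thm:main} to $\forall x_1\dots\forall x_k\,\exists y\,\exists z\,\bigvee_j\alpha(x_1,\dots,x_k)=\beta_j(y,z)$ gives the following.

\begin{corollary}
Given a finite alphabet, a pattern $\alpha$, and patterns $\beta_1,\dots,\beta_r$ with at most two variables each, it is decidable whether $L(\alpha)\subseteq L(\beta_1)\cup\dots\cup L(\beta_r)$. This holds in both the erasing and the non-erasing case.
\end{corollary}

\section{Sentences with One Inner Existential Quantifier}\label{sec:one}

If only one existential quantifier follows the universal block, the bounds no longer depend on the constants in the equations. This allows an outer existential block.

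\begin{theorem}\label{thm:one}
The positive $\exists^*\forall^*\exists$-theory is decidable.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:one}
Let $E_1,\dots,E_r$ be equations in $x,z$ over a finite alphabet $\Gamma\supseteq\Sigma$. All values $x\in\Sigma^*$ are solvable if and only if those of length less than $2r$ are solvable and all frames in $\Sigma^r\times\Sigma^r$ are solvable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply the lemma to the innermost universal variable $x$, regarding the values of the outer variables as constants. This replaces $\forall x\,\exists z\bigvee_jE_j$ by a finite conjunction of formulas $\exists z\bigvee_jE'_j$, in which $z$ ranges over the words over a possibly larger alphabet. The conjunction does not depend on the outer values. Distribute the remaining universal quantifiers over it, and repeat. We end with an existential sentence with alphabet constraints, which is decidable by Theorem~\ref{thm:makanin}.
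\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The condition is clearly sufficient. Conversely, assume that all $x\in\Sigma^*$ are solvable. We may assume that the empty frame is not solvable. If a minimal frame is witnessed by $E_j$, then Lemma~\ref{lem:type}(3) gives $\alpha p_x=\beta p_z$, with constants $\alpha,\beta$ that depend only on $j$. By minimality, one of $p_x,p_z$ is empty. This determines $p_x$, and $s_x$ is determined in the same way. So there are at most $r$ minimal frames. Let $R\ge r$ exceed the lengths of their ends.

Let $(p,s)\in\Sigma^R\times\Sigma^R$. Take a solution with $x=pWs$, where $W$ contains each word of $\Sigma^\ell$ exactly once (a de Bruijn word). As $\ell$ grows, only $O(\ell)$ words of length $\ell$ occur in $p$, in $s$ or in a constant block, or cross a boundary of $W$ or of a variable. For large $\ell$, Lemma~\ref{lem:mark} thus gives a solvable frame above $(p,s)$. A minimal frame below it has ends shorter than $R$, and so lies below $(p,s)$.

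Choose a smallest set of minimal frames such that every pair in $\Sigma^R\times\Sigma^R$ lies above one of them. Let $(p',s')$ be a member, and let $(p,s)$ be such a pair that lies above no other member. Change the $j$-th letter of $p$, where $1\le j\le|p'|$. The new pair lies above some other member. The left end of that member must contain position $j$, so it first differs from $p$ there. Different $j$ therefore give different members, and $|p'|<r$. Likewise $|s'|<r$. It follows that every frame in $\Sigma^r\times\Sigma^r$ lies above a member, and is solvable.
\end{proof}

\begin{corollary}\label{cor:class}
Over a finite alphabet with at least two letters, the positive $\forall^*\exists\exists\forall^*$- and $\exists^*\forall^*\exists\forall^*$-theories are decidable. Consequently:
\begin{enumerate}
\item for $k\ge1$, the positive $\forall^k\exists^l$-theory is decidable if and only if $l\le2$;
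\item positive prenex sentences with at most $q$ quantifiers are decidable if and only if $q\le3$.
\end{enumerate}
\end{corollary}
\begin{proof}
An innermost universal quantifier $\forall t$ can be eliminated (cf.~\cite{day}). Fix the values of the other variables. By Lemma~\ref{lem:onevar}(1), an equation that is not an identity in $t$ has at most one solution of each length. So $\forall t\bigvee_jE_j$ holds if and only if some $E_j$ is an identity in $t$. This means that its two sides have equally many occurrences of $t$, and that the corresponding stretches around them have equal values. That is a conjunction of equations in the other variables.

Theorems~\ref{thm:main} and~\ref{thm:one} now give the first statement. Up to dummy quantifiers, the two classes contain every prefix of length at most three. The negative statements follow from Theorem~\ref{thm:durnev}.
\end{proof}

\section{Conclusion}

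After a block of universal quantifiers, the positive theory of words is decidable with two existential quantifiers and undecidable with three. Proposition~\ref{prop:min} explains the difference. With two variables, an equation can search the interior of a generic word for a fixed factor, or it can look for a repeated factor starting from the outside. It cannot look for a repeated factor in the interior, as $x=y\,t\,a\,t\,z$ does with three.

Two questions remain. Our bound on the length of a counterexample is computable but very large, and we do not know the complexity of the $\forall^*\exists\exists$-theory. Also, our results do not classify the prefixes that contain $\exists\forall\exists\exists$ or $\forall\exists\forall\exists$, but not $\forall\exists\exists\exists$, as a subsequence.

\begin{thebibliography}{99}
\bibitem{angluin} D.~Angluin. Finding patterns common to a set of strings. \emph{J. Comput. Syst. Sci.} 21, 1980.
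\bibitem{bf} J.~Bremer and D.~D. Freydenberger. Inclusion problems for patterns with a bounded number of variables. \emph{Inf. Comput.} 220--221, 2012.
\bibitem{day} J.~Day, V.~Ganesh, P.~He, F.~Manea and D.~Nowotka. The satisfiability of extended word equations: the boundary between decidability and undecidability. arXiv:1802.00523, 2018.
\bibitem{durnev73} V.~G. Durnev. The positive theory of a free semigroup. \emph{Dokl. Akad. Nauk SSSR} 211, 1973.
\bibitem{durnev95} V.~G. Durnev. Undecidability of the positive $\forall\exists^3$-theory of a free semigroup. \emph{Siberian Math. J.} 36, 1995.
\bibitem{fr} D.~D. Freydenberger and D.~Reidenbach. Bad news on decision problems for patterns. \emph{Inf. Comput.} 208, 2010.
\bibitem{jssy} T.~Jiang, A.~Salomaa, K.~Salomaa and S.~Yu. Decision problems for patterns. \emph{J. Comput. Syst. Sci.} 50, 1995.
\bibitem{kmp} J.~Karhum\"aki, F.~Mignosi and W.~Plandowski. The expressibility of languages and relations by word equations. \emph{J. ACM} 47, 2000.
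\bibitem{kp} A.~Ko\'scielski and L.~Pacholski. Complexity of Makanin's algorithm. \emph{J. ACM} 43, 1996.
\bibitem{lothaire} M.~Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.
\bibitem{makanin} G.~S. Makanin. The problem of solvability of equations in a free semigroup. \emph{Mat. Sbornik} 103, 1977.
\bibitem{makanin84} G.~S. Makanin. Decidability of the universal and positive theories of a free group. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48, 1984.
\bibitem{marchenkov} S.~S. Marchenkov. Undecidability of the positive $\forall\exists$-theory of a free semigroup. \emph{Sibirsk. Mat. Zh.} 23, 1982.
\bibitem{merzlyakov} Yu.~I. Merzlyakov. Positive formulae on free groups. \emph{Algebra i Logika} 5, 1966.
\bibitem{pr} W.~Plandowski and W.~Rytter. Application of Lempel--Ziv encodings to the solution of word equations. In \emph{ICALP}, 1998.
\bibitem{quine} W.~V. Quine. Concatenation as a basis for arithmetic. \emph{J. Symb. Logic} 11, 1946.
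\bibitem{schulz} K.~U. Schulz. Makanin's algorithm for word equations: two improvements and a generalization. In \emph{Word Equations and Related Topics}, LNCS 572, 1992.
\bibitem{vr} Yu.~M. Vazhenin and B.~V. Rozenblat. Decidability of the positive theory of a free countably generated semigroup. \emph{Mat. Sbornik} 116, 1981.
\end{thebibliography}

\end{document}
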